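# The Limit of the Price of Anarchy of a Given Nonatomic Network Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** We fix a network and its costs and let the inflow grow. On parallel graphs whose edges have comparable capacities, the price of anarchy tends to one if and only if the costs are slowly varying rescalings of one function $c$ such that $xc(x)$ is asymptotically convex. No regular variation and no growth bound is needed. On general networks we give a necessary and sufficient condition under a mild growth hypothesis. For arbitrary costs, the $\liminf$ of the price of anarchy is at most the number of edges. On $n\ge2$ parallel edges its possible limits are exactly the numbers in $[1,n]$, and exactly those in $[1,n-1]$ when the costs are convex.

## 1 Introduction

Travelers who choose their own routes settle in a Wardrop equilibrium, which is generally more expensive than the routing a planner would choose. The price of anarchy is the ratio of the two costs. Its worst case over a class of cost functions is well understood [9], but this says little about one particular network that becomes congested.

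Colini-Baldeschi, Cominetti and Scarsini [4] took up the second question. Their main theorem concerns parallel edges with costs $c_1,\dots,c_n$. It states that the price of anarchy tends to one if there is a regularly varying $C^1$ function $c$ of positive index, with $xc(x)$ strictly convex, such that each ratio $c^{-1}(c_i(x))/x$ has a limit in $(0,\infty]$ and one of these limits is finite. They also give examples in which the price of anarchy oscillates. This leaves two questions. Exactly when does the price of anarchy of a given game tend to one? What else can it tend to?

### Contribution

Our main result, Theorem 4, turns the theorem of [4] into an equivalence. Assume only that every edge carries a fraction of the equilibrium traffic that is bounded away from zero. Then the price of anarchy tends to one if and only if
$$c_i(x)\sim c(\alpha_i(x)x),$$
where $x\alpha_i'(x)\to0$ and $xc(x)$ is asymptotically convex. Thus regular variation can be discarded, while weak forms of the other two hypotheses of [4] are necessary. Corollary 9 contains the full theorem of [4], including infinite limits.

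For general networks with many origins and destinations, Theorem 1 shows that selfish routing becomes efficient exactly when a planner could keep the same routing proportions as the demand is scaled down. This criterion assumes that a small relative increase of the demand causes a small relative increase of the optimum cost. We have no criterion for games that satisfy neither this assumption nor that of Theorem 4.

Section 4 needs neither assumption. Although the $\limsup$ of the price of anarchy can be infinite, its $\liminf$ is at most the number of edges. On parallel graphs we determine all possible limits.

### Related literature

The journal version of [4] is [5]. Colini-Baldeschi, Cominetti, Mertikopoulos and Scarsini [3] extend the convergence result to general networks whose costs can be compared with a regularly varying benchmark. They also find three parallel edges with convex costs on which the price of anarchy oscillates and stays away from one. Theorem 12 shows that two such edges never suffice.

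Wu, Möhring, Chen and Xu [12] prove convergence for arbitrary regularly varying costs and arbitrary demands. The closest earlier equivalence is due to Wu, Möhring and Xu [13]: when the rescaled games have a limit game, asymptotic efficiency is equivalent to the existence of an efficient limit game. Our criteria do not assume a limit game.

We use the potential of Beckmann, McGuire and Winsten [1]. We also use the fact that the derivative of its minimum is the equilibrium cost per traveler, for which see Cominetti, Dose and Scarsini [6].

The number of edges is a known bound for parallel M/M/1 queues [7, 11], and Stidham [10] studies queueing networks whose inflow approaches a finite capacity. Those results concern specific costs and bounded inflows.

## 2 The model

A *cost function* is a continuous nondecreasing map $\mathbb R_+\to\mathbb R_+$ that is not identically zero. Take a finite directed multigraph with edge set $E$, a source, a destination, and a cost function $c_e$ on each edge. Put $g_e(x)=xc_e(x)$. This function is unbounded, and strictly increasing where it is positive.

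In the game $\Gamma_M$, a feasible flow $\boldsymbol x$ distributes a mass $M$ over the simple paths from source to destination. It induces loads $x_e$ and has social cost $C(\boldsymbol x)=\sum_e g_e(x_e)$. It is an *equilibrium* if it uses only shortest paths for the lengths $c_e(x_e)$.

All equilibria have the same cost $\mathsf{WEq}(\Gamma_M)$. With $\mathsf{Opt}(\Gamma_M)=\min C$, the *price of anarchy* is
$$\mathsf{PoA}(\Gamma_M)=\mathsf{WEq}(\Gamma_M)/\mathsf{Opt}(\Gamma_M).$$
Following [4], the game is *well behaved* if $\mathsf{PoA}(\Gamma_M)\to1$ as $M\to\infty$. We write $f\sim h$ when $f/h\to1$.

We use two known facts.

- Equilibria minimize $\Phi(\boldsymbol x)=\sum_e\int_0^{x_e}c_e$ among feasible flows [1].
- If all the costs on some path are bounded, the game is well behaved [4, Theorem 1].

## 3 Well behaved congestion games

### 3.1 General result

In this subsection we allow several origin–destination pairs. The demand vector $\boldsymbol d$ ranges over a fixed set that is closed under multiplication by positive numbers. Limits are taken as the total demand tends to infinity in this set.

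Let $V(\boldsymbol d)$ be the minimum of $\Phi$. If $\boldsymbol x^*$ is an equilibrium for $t\boldsymbol d$ and $\boldsymbol y$ is feasible for $t'\boldsymbol d$, then convexity and the equilibrium condition give
$$\Phi(\boldsymbol y)-\Phi(\boldsymbol x^*)\ge\sum_ec_e(x^*_e)(y_e-x_e^*)\ge(t'-t)\,\mathsf{WEq}(\Gamma_{t\boldsymbol d})/t .$$
So $\mathsf{WEq}(\Gamma_{t\boldsymbol d})/t$ is a subgradient of $t\mapsto V(t\boldsymbol d)$, and it is nondecreasing in $t$. Since also $\Phi(\boldsymbol x)=\int_0^1C(t\boldsymbol x)\,dt/t$, we obtain
$$\int_0^1\mathsf{WEq}(\Gamma_{t\boldsymbol d})\frac{dt}t=V(\boldsymbol d)=\min_{\boldsymbol x\text{ feasible for }\boldsymbol d}\ \int_0^1C(t\boldsymbol x)\frac{dt}t. \tag{1}$$

**Theorem 1.** *Suppose that*
$$\lim_{t\downarrow1}\ \limsup_{\boldsymbol d}\ \mathsf{Opt}(\Gamma_{t\boldsymbol d})/\mathsf{Opt}(\Gamma_{\boldsymbol d})=1. \tag{2}$$
*Then $\mathsf{PoA}(\Gamma_{\boldsymbol d})\to1$ if and only if there are flows $\boldsymbol z(\boldsymbol d)$, feasible for $\boldsymbol d$, such that*
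$$C(t\boldsymbol z(\boldsymbol d))\sim\mathsf{Opt}(\Gamma_{t\boldsymbol d})\quad\text{for every }t\in(0,1].$$

Scaling an optimum flow shows that (2) holds whenever $\lim_{t\downarrow1}\limsup_{x\to\infty}c_e(tx)/c_e(x)=1$ for all $e$. This covers all regularly varying costs, and also the oscillating costs of [3].

*Proof.* Suppose $f_{\boldsymbol d}(t)\ge\mathsf{Opt}(\Gamma_{t\boldsymbol d})$, with $f_{\boldsymbol d}(t)/t$ nondecreasing. Consider the property
$$\int_0^1\big(f_{\boldsymbol d}(t)-\mathsf{Opt}(\Gamma_{t\boldsymbol d})\big)\frac{dt}t=o(\mathsf{Opt}(\Gamma_{\boldsymbol d})). \tag{3}$$
If $f_{\boldsymbol d}(t)\sim\mathsf{Opt}(\Gamma_{t\boldsymbol d})$ for all $t\in(0,1]$, then (3) holds by bounded convergence.

Conversely, restricting the integral in (3) to $[t,t']$, where $t<t'\le1$, gives
$$f_{\boldsymbol d}(t)\le\mathsf{Opt}(\Gamma_{t'\boldsymbol d})+o(\mathsf{Opt}(\Gamma_{\boldsymbol d})).$$
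Iterating (2) shows that $\mathsf{Opt}(\Gamma_{\boldsymbol d})=O(\mathsf{Opt}(\Gamma_{t\boldsymbol d}))$. Letting $t'\downarrow t$, we see that (3) implies $f_{\boldsymbol d}(t)\sim\mathsf{Opt}(\Gamma_{t\boldsymbol d})$ for all $t\in(0,1)$.

If the price of anarchy tends to one, then (3) holds for $f_{\boldsymbol d}(t)=\mathsf{WEq}(\Gamma_{t\boldsymbol d})$. By (1) it also holds for $f_{\boldsymbol d}(t)=C(t\boldsymbol z(\boldsymbol d))$, where $\boldsymbol z(\boldsymbol d)$ is an equilibrium. This gives the condition for $t<1$, and the case $t=1$ is the hypothesis.

If the flows $\boldsymbol z(\boldsymbol d)$ exist, then (3) holds for $C(t\boldsymbol z(\boldsymbol d))$, hence by (1) for $\mathsf{WEq}(\Gamma_{t\boldsymbol d})$. Therefore $\mathsf{PoA}(\Gamma_{\boldsymbol d/2})\to1$. ∎

### 3.2 Parallel graphs

Now there are $n\ge2$ parallel edges. Let $\lambda(M)=\mathsf{WEq}(\Gamma_M)/M$. Comparing the loads of any feasible flow $\boldsymbol y$ with those of an equilibrium gives
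$$\min_ic_i(y_i)\le\lambda(M)\le\max_{i:\,y_i>0}c_i(y_i). \tag{4}$$

#### Asymptotically equivalent costs

**Lemma 2.** *If all costs are unbounded, replacing each $c_i$ by a cost function $\hat c_i\sim c_i$ multiplies the price of anarchy by $1+o(1)$.*

*Proof.* For every $\varepsilon>0$ there is $B$ with $\hat c_i\le(1+\varepsilon)c_i+B$ everywhere. The new optimum cost is therefore at most $(1+\varepsilon)\mathsf{Opt}(\Gamma_M)+BM$. By (4), the new equilibrium cost is at most $(1+\varepsilon)\mathsf{WEq}(\Gamma_M)+BM$. Now use $\mathsf{Opt}(\Gamma_M)/M\to\infty$ and exchange the two games. ∎

#### Slowly rescaled convex costs

**Definition 3.**

(a) The costs are *comparable* if, for some $K>1$, we have $c_i(x)\le c_j(Kx)$ for all $i,j$ and all large $x$.

(b) A *scale factor* is a locally Lipschitz function $\alpha$, with values in a compact subset of $(0,\infty)$, such that $x\alpha'(x)\to0$ as $x\to\infty$ outside a null set.

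(c) A function $g$ is *asymptotically convex* if
$$\lim_{x\to\infty}\ \max_{0\le t\le x}\ \frac{2g(x)}{g(x-t)+g(x+t)}=1 .$$

For unbounded strictly increasing costs, comparability means that the equilibrium share of every edge is eventually bounded away from zero. It places no restriction on how fast the costs grow.

**Theorem 4.** *A parallel game with comparable costs is well behaved if and only if there are a cost function $c$ and scale factors $\alpha_1,\dots,\alpha_n$ such that*

*(i) $c_i(x)\sim c(\alpha_i(x)x)$ for every $i$;*

*(ii) $g(x)=xc(x)$ is asymptotically convex.*

*In that case one can take $c=c_1$.*

*Proof.* If one cost is bounded, all costs have the same finite limit. Then the game is well behaved, and (i) and (ii) hold with $c=c_1$ and $\alpha_i=1$. So assume that the costs are unbounded. Adding $x/(1+x)$ to each of them preserves comparability, (i) and (ii). By Lemma 2 we may thus assume that they are strictly increasing.

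**Sufficiency.** Let $z_i$ be the inverse of $x\mapsto\alpha_i(x)x$ for large arguments, so that $c_i(z_i(m))\sim c(m)$. Write a large inflow as $M=\sum_iz_i(r)$ and put $a_i=z_i(r)/r$. By (4), $\mathsf{WEq}(\Gamma_M)\sim Mc(r)$.

Let $\boldsymbol y$ be an optimum flow and fix a small $\delta>0$. If $y_i\ge z_i(\delta r)$, define $m_i$ by $y_i=z_i(m_i)$. Then $m_i=O(r)$, and Lemma 14 gives
$$y_i-z_i(r)=w_i(m_i-r)\ \text{ with }w_i\sim a_i,\qquad g_i(y_i)\sim a_ig(m_i).$$
If $y_i<z_i(\delta r)$, put $m_i=0$. The first identity then holds with $(1-2\delta)a_i\le w_i\le a_i$, and $g(m_i)=0$.

Summing over $i$ gives $\sum_iw_i(m_i-r)=0$. By Lemma 15,
$$\mathsf{Opt}(\Gamma_M)\ge(1-o(1))\sum_iw_ig(m_i)\ge(1-o(1))\,g(r)\sum_iw_i\ge(1-2\delta-o(1))\,Mc(r).$$
Since $\delta$ is arbitrary, the game is well behaved.

**Necessity.** For large $u$ put
$$x_i(u)=c_i^{-1}(e^u),\qquad X_i=\log x_i,\qquad X_i[u,u']=X_i(u')-X_i(u).$$
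The loads $x_i(u)$ form an equilibrium, and comparability gives $|X_i-X_j|\le\log K$.

Suppose that $i\ne j$, that $v^-\le v\le v^+$, and that
$$x_j(v)-x_j(v^-)\le x_i(v^+)-x_i(v). \tag{5}$$
Start from the equilibrium at level $v$ and move the mass $x_j(v)-x_j(v^-)$ from edge $j$ to edge $i$. This saves at least
$$x_j(v^-)(e^v-e^{v^-})-x_i(v^+)(e^{v^+}-e^v).$$
The equilibrium cost is at most $nKx_i(v)e^v$, and the game is well behaved. Hence there is a function $\eta(v)\downarrow0$ such that (5) implies
$$x_j(v^-)\big(1-e^{v^--v}\big)\le x_i(v^+)\big(e^{v^+-v}-1+\eta(v)\big). \tag{6}$$

The first claim excludes plateaus in the costs.

**Claim 5.** *Let $\varepsilon\in(0,1)$ and $H,\delta>0$. For all sufficiently small $\tau>0$ and all large $v$,*
$$X_i[v-\varepsilon,v+\tau]\le H\quad\Longrightarrow\quad X_i[v,v+\tau]\le\delta .$$

*Proof.* Let $\tau\le1$ and suppose the implication fails. Then $x_i(v+\tau)-x_i(v)\ge\delta x_i(v)$. Fix $j\ne i$ and put $J=\lceil K/\delta\rceil$. Choose $v=v_0>\dots>v_J=v-\varepsilon$ so that $x_j(v_k)-x_j(v_{k+1})\le\delta x_i(v)$ for each $k$.

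Then (5) holds for each triple $(v_{k+1},v_k,v+\tau)$, and $x_i(v+\tau)\le Ke^Hx_j(v_{k+1})$. Put $\Delta_k=v+\tau-v_k$ and $\eta=\eta(v-1)$. We have $1-e^{-t}\ge t/2$ on $[0,1]$ and $e^t-1\le4t$ on $[0,2]$. So (6) gives
$$\Delta_{k+1}-\Delta_k\le8Ke^H(\Delta_k+\eta).$$
Therefore $\varepsilon\le\Delta_J\le(1+8Ke^H)^J(\tau+\eta)$, which is false for small $\tau$ and large $v$. ∎

**Claim 6.** *For every $\varepsilon\in(0,1)$ there is $u_\varepsilon$ such that, for all $i,j$ and all $u'\ge u\ge u_\varepsilon$,*
$$X_i[u,u']\le(1+\varepsilon)\,X_j[u-\varepsilon,u'+\varepsilon].$$

*Proof.* Let $i\ne j$. If $X_j[u-\varepsilon,u'+\varepsilon]\ge(2/\varepsilon)\log K$, the inequality follows from $|X_i-X_j|\le\log K$. Otherwise both $X_i$ and $X_j$ increase by at most $H=(2+2/\varepsilon)\log K$ on $[u-\varepsilon,u'+\varepsilon]$.

Choose $\delta>0$ with $e^{7\delta}\le1+\varepsilon$, and put $I=[u-\varepsilon/2,u'+\varepsilon/2]$. Apply Claim 5 with $\varepsilon/2$. It gives $\tau\le\min\{\delta,\varepsilon/4\}$, independent of $u$ and $u'$, such that for large $u$ both functions increase by at most $\delta$ on every subinterval of $I$ of length at most $\tau$. Define
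$$a=\frac{\tau}{2K},\qquad b(v)=e^{5\delta}a\,\frac{x_i(v)}{x_j(v)}\le\tau .$$

Let $v\in[u-a,u']$ and consider the triple $(v-b(v),v,v+a)$, which lies in $I$. The left side of (6) is at least
$$e^{-2\delta}b(v)x_j(v)=e^{3\delta}a\,x_i(v),$$
and the right side is at most $(e^{2\delta}a+e^\delta\eta(v))x_i(v)$. So for large $u$ inequality (6) fails, and hence so does (5). It follows that
$$X_i[v,v+a]\le\frac{x_i(v+a)-x_i(v)}{x_i(v)}\le\frac{x_j(v)-x_j(v-b(v))}{x_i(v)}\le\frac{e^{5\delta}a}{b(v)}\,X_j[v-b(v),v].$$

Divide by $a$ and integrate over $v\in[u-a,u']$. By Fubini's theorem the left side gives at least $X_i[u,u']$, and the right side gives
$$e^{5\delta}\int_I\left(\int_{u-a}^{u'}\mathbf 1\{v-b(v)\le w\le v\}\frac{dv}{b(v)}\right)dX_j(w).$$
Where the indicator equals one we have $e^{-\delta}\le b(v)/b(w)\le e^\delta$. The inner integral is therefore at most $e^{2\delta}$, and the claim follows. ∎

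**Claim 7.** *Condition (i) holds with $c=c_1$.*

*Proof.* Fix $j$ and $\varepsilon\in(0,1)$. For $u\ge u_\varepsilon$ put $R^\pm(u)=X_1(u\pm\varepsilon)-X_j(u)$. Then
$$R^-(u)-R^+(u')\le\varepsilon\,|X_j(u)-X_j(u')|\qquad(u,u'\ge u_\varepsilon).$$
For $u>u'+2\varepsilon$ this is the inequality $X_1[u'+\varepsilon,u-\varepsilon]\le(1+\varepsilon)X_j[u',u]$. For $u<u'$ it follows from $X_j[u,u']\le(1+\varepsilon)X_1[u-\varepsilon,u'+\varepsilon]$. Both are instances of Claim 6. In the remaining case it follows from monotonicity.

Following McShane's extension formula [8], define
$$R_\varepsilon(t)=\max\Big\{-\log K,\ \sup_{u\ge u_\varepsilon}\big(R^-(u)-\varepsilon|t-X_j(u)|\big)\Big\}.$$
This function is $\varepsilon$-Lipschitz. Since $R^-\le\log K$ and $R^+\ge-\log K$, it satisfies $|R_\varepsilon|\le\log K$ and $R^-\le R_\varepsilon\circ X_j\le R^+$. The last two inequalities say that
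$$e^{-\varepsilon}\le\frac{c_1\big(e^{R_\varepsilon(\log x)}x\big)}{c_j(x)}\le e^\varepsilon\qquad\text{for }x\ge x_j(u_\varepsilon). \tag{7}$$

For $k\ge2$ choose $t_k\ge\max\{X_j(u_{1/k}),X_j(u_{1/(k+1)})\}$ with $t_{k+1}-t_k\ge k$. On $[t_k,t_{k+1}]$ let
$$R=(1-\theta)R_{1/k}+\theta R_{1/(k+1)},$$
where $\theta$ increases linearly from $0$ to $1$. Extend $R$ by a constant to the left of $t_2$.

On the $k$-th interval $R$ has Lipschitz constant at most $(1+2\log K)/k$. By monotonicity of $c_1$, it satisfies the bounds in (7) there with $\varepsilon=1/k$. Hence $\alpha_j(x)=e^{R(\log x)}$ is the required scale factor. ∎

**Claim 8.** *The function $g=g_1$ is asymptotically convex.*

*Proof.* Otherwise there are $\varepsilon>0$ and $0\le a_k<b_k$, with $b_k\to\infty$, such that
$$2g\big((a_k+b_k)/2\big)\ge(1+\varepsilon)\big(g(a_k)+g(b_k)\big).$$
Put $m_k(t)=a_k+t(b_k-a_k)$, and let $z$ be the inverse of $\alpha_2(x)x$. By Helly's selection theorem we may assume that $g(m_k(t))/g(b_k)$ converges on $[0,1]$ to a nondecreasing function $\varphi$, with $\varphi(1)=1$. We may also assume that $z(b_k)/b_k\to A\in(0,\infty)$. Put $s=1/(1+A)$.

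The game on edges 1 and 2 alone is well behaved. Indeed, any saving on these edges is a saving in the whole game, and they bear at least a fixed fraction of its equilibrium cost.

Let $p\in[0,1]$, $q\in(0,1]$ and $0<r<sp+(1-s)q$. Give the two-edge game the inflow $m_k(r)+z(m_k(r))$. By (4) its equilibrium cost is $(1+A+o(1))\,g(m_k(r))$. By Lemma 14, for large $k$ the loads $m_k(p)$ and $z(m_k(q))$ add up to more than this inflow. They cost $g(m_k(p))+(A+o(1))\,g(m_k(q))$. Consequently
$$\varphi(r)\le s\varphi(p)+(1-s)\varphi(q).$$

Taking $p=0$ and $q\downarrow0$ gives $\varphi(0+)=\varphi(0)$. Moreover, the left-continuous version $\varphi_-$ satisfies Jensen's inequality with weights $(s,1-s)$ on $(0,1]$. By iteration it does so for a dense set of weights, and by left continuity for all weights. Thus $\varphi_-$ is convex, so on $(0,1)$ it is continuous and equal to $\varphi$. We conclude that $2\varphi(1/2)\le\varphi(0)+\varphi(1)$, a contradiction. ∎

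Claims 7 and 8 complete the proof of Theorem 4. ∎

The main theorem of [4] is the special case of the next corollary in which $c$ is regularly varying and every $\beta_i$ has a limit. Recall that $\beta$ is *slowly varying* if $\beta(tx)\sim\beta(x)$ for all $t>0$.

**Corollary 9.** *Let $c$ be an unbounded strictly increasing cost function with $xc(x)$ convex and $c(2x)=O(c(x))$. For large $x$ put $\beta_i(x)=c^{-1}(c_i(x))/x$. Suppose that each $\beta_i$ either tends to infinity, or is slowly varying and bounded away from $0$ and $\infty$. If the second case occurs at least once, the game is well behaved.*

**Corollary 10.** *Let the costs be comparable, strictly increasing and convex, with $c_i(2x)=O(c_i(x))$. The game is well behaved if and only if all the ratios $c_i^{-1}/c_j^{-1}$ are slowly varying.*

**Examples.** Let $c(x)=x^2(2+\sin\log x)$ or $c(x)=\exp(e^x)$. Take $c_1=c$ and, for large $x$, $c_2(x)=c((2+\sin\log\log x)x)$. By Theorem 4 the game is well behaved. Yet neither cost is regularly varying, and the equilibrium shares do not converge.

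In the other direction, take $c_1(x)=e^x$ and $c_2(x)=\exp(x+\frac12\sin x)$, so that $c_1^{-1}(c_2(x))/x\to1$. On $[2\pi k,\,2\pi k+(\pi+1)/2]$ the function $x_1$ increases by $(\pi+1)/2$ and $x_2$ by $\pi/2$. Since $x_2$ is Lipschitz, the inequality of Claim 6 fails for small $\varepsilon$. So this game is not well behaved.

## 4 Ill behaved games

We now drop comparability and (2). Part of the conclusion survives on every network.

**Theorem 11.** *For every network and all cost functions,*
$$\liminf_{M\to\infty}\mathsf{PoA}(\Gamma_M)\le|E|.$$

On parallel graphs, convexity improves the bound by one.

**Theorem 12.** *On $n\ge2$ parallel edges, if every $xc_i(x)$ is convex, then*
$$\liminf_{M\to\infty}\mathsf{PoA}(\Gamma_M)\le n-1.$$

In particular, on two such edges the price of anarchy can only converge to one. Both bounds are attained, and they are the only restrictions on the limit.

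**Theorem 13.** *Let $n\ge2$. There is a game on $n$ parallel edges with $\mathsf{PoA}(\Gamma_M)\to L$ if and only if $1\le L\le n$. There is such a game with convex costs if and only if $1\le L\le n-1$.*

We do not determine the set of limits on a prescribed graph that is not parallel.

## References

1. M. Beckmann, C. B. McGuire, C. B. Winsten. *Studies in the Economics of Transportation.* Yale University Press, 1956.
2. N. H. Bingham, C. M. Goldie, J. L. Teugels. *Regular Variation.* Cambridge University Press, 1989.
3. R. Colini-Baldeschi, R. Cominetti, P. Mertikopoulos, M. Scarsini. When is selfish routing bad? The price of anarchy in light and heavy traffic. *Operations Research*, 2020. arXiv:1703.00927.
4. R. Colini-Baldeschi, R. Cominetti, M. Scarsini. On the price of anarchy of highly congested nonatomic network games. *SAGT*, 2016. arXiv:1605.03081.
5. R. Colini-Baldeschi, R. Cominetti, M. Scarsini. Price of anarchy for highly congested routing games in parallel networks. *Theory of Computing Systems*, 2019.
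6. R. Cominetti, V. Dose, M. Scarsini. The price of anarchy in routing games as a function of the demand. *Mathematical Programming*, 2024. arXiv:1907.10101.
7. M. Haviv, T. Roughgarden. The price of anarchy in an exponential multi-server. *Operations Research Letters*, 2007.
8. E. J. McShane. Extension of range of functions. *Bulletin of the AMS*, 1934.
9. T. Roughgarden. The price of anarchy is independent of the network topology. *Journal of Computer and System Sciences*, 2003.
10. S. Stidham. The price of anarchy for a network of queues in heavy traffic. In *Essays in Production, Project Planning and Scheduling*, Springer, 2014.
11. T. Wu, D. Starobinski. On the price of anarchy in unbounded delay networks. *GameNets*, 2006.
12. Z. Wu, R. H. Möhring, Y. Chen, D. Xu. Selfishness need not be bad. *Operations Research*, 2021. arXiv:1712.07464.
13. Z. Wu, R. H. Möhring, D. Xu. Selfishness need not be bad: a general proof. arXiv:1805.07762.

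## A Scale factors and asymptotically convex functions

**Lemma 14.** *If $\alpha$ is a scale factor, then $\alpha(x)x$ is eventually strictly increasing. Let $z$ be its inverse and fix $\delta\in(0,1)$. As $r\to\infty$, uniformly over distinct $m,m'\in[\delta r,r/\delta]$,*
$$\frac{z(m)}m\sim\frac{z(r)}r,\qquad\frac{z(m)-z(m')}{m-m'}\sim\frac{z(r)}r .$$

*Proof.* The derivative of $\alpha(x)x$ is $\alpha(x)+o(1)$ almost everywhere. The interval $[z(\delta r),z(r/\delta)]$ has bounded logarithmic length, so $\alpha=\alpha(z(r))+o(1)$ on it. Finally, $z(m)/m=1/\alpha(z(m))$. ∎

**Lemma 15.** *Let $g\ge0$ be nondecreasing, unbounded and asymptotically convex, and fix $\kappa>0$. Suppose that $w_1,\dots,w_n\ge\kappa$ add up to one, that $m_i\ge0$, and that $r=\sum_iw_im_i\to\infty$. Then, uniformly,*
$$\sum_iw_ig(m_i)\ge(1-o(1))\,g(r).$$

*Proof.* For every $\eta>0$ there is $B$ such that, for all $a,b\ge0$,
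$$g\big((a+b)/2\big)\le(1+\eta)\big(g(a)+g(b)\big)/2+B.$$
Round the weights down to multiples of $2^{-k}$ and give the remainder to the largest $m_i$. This does not decrease the mean. Iterating the midpoint inequality $k$ times gives
$$g(r)\le(1+\eta)^k\Big((1+n2^{-k}/\kappa)\sum_iw_ig(m_i)+kB\Big).$$
Let $r\to\infty$, then $\eta\to0$, then $k\to\infty$. ∎

## B Omitted proofs

### Proofs of Section 3

*Proof of Corollary 9.* With $g(x)=xc(x)$, convexity gives $g((1+t)x)\le g(x)+tg(2x)$ for $t\in[0,1]$. Hence there is $B$ such that, for large $x$,
$$c((1+t)x)\le(1+Bt)\,c(x)\qquad(0\le t\le1). \tag{8}$$
Let $I$ be the set of edges for which $\beta_i$ is bounded. For $i\in I$ and large $x$ put $\alpha_i(x)=\int_0^1\beta_i(e^sx)\,ds$. Then $\alpha_i\sim\beta_i$ and $x\alpha_i'(x)=\beta_i(ex)-\beta_i(x)\to0$. By (8), $c_i(x)\sim c(\alpha_i(x)x)$.

Fix a large $A$. For $j\notin I$ replace $c_j(x)$ by $\min\{c_j(x),c(Ax)\}$, which equals $c(Ax)$ for large $x$. The new game has comparable costs, so it is well behaved by Theorem 4. Let $z_i$ be the inverse of $\alpha_i(x)x$ and write
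$$M=\sum_{i\in I}z_i(r)+(n-|I|)\,r/A .$$
By (4) the new equilibrium cost is asymptotic to $Mc(r)$. Since the costs were lowered, $\mathsf{Opt}(\Gamma_M)\ge(1-o(1))Mc(r)$.

Let $K$ bound the $\alpha_i$, $i\in I$, and put $t=2nK/A$. By Lemma 14, $\sum_{i\in I}z_i((1+t)r)\ge M$ for large $r$. So (4) and (8) give $\lambda(M)\le(1+Bt+o(1))\,c(r)$ in the original game. Let $A\to\infty$. ∎

*Proof of Corollary 10.* Concavity of $c_j^{-1}$ gives $X_j[u,u+t]\le t+o(1)$ for fixed $t>0$. If the game is well behaved, Claim 6 then yields
$$X_i[u,u+t]-X_j[u,u+t]\le\varepsilon t+4\varepsilon+o(1).$$
Since $\varepsilon$, $i$ and $j$ are arbitrary, the ratios are slowly varying.

Conversely, take $c=c_1$ in Corollary 9. Then $\beta_j(x)$ is the value of $c_1^{-1}/c_j^{-1}$ at $c_j(x)$. For fixed $t$, the ratio $c_j(tx)/c_j(x)$ stays in a compact subset of $(0,\infty)$. The convergence that defines slow variation of a measurable function is uniform on such sets [2, Theorem 1.2.1]. So $\beta_j$ is slowly varying, and it is bounded away from $0$ and $\infty$ by comparability. ∎

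### Proofs of Section 4

*Proof of Theorem 11.* Put $w(M)=\mathsf{Opt}(\Gamma_M)$, a continuous nondecreasing function. Suppose that $\mathsf{WEq}(\Gamma_M)\ge Lw(M)>0$ for all $M\ge M_0$, with $L>|E|$. Define
$$y_e(M)=\min\{M,\ g_e^{-1}(w(M))\},\qquad U=\sum_e\log y_e .$$
These functions are continuous and nondecreasing, and an optimum flow has loads at most $y_e(M)$. Put $B=\sum_e\int_0^{y_e(M_0)}c_e$. Since $c_e(y_e)\,dy_e=g_e(y_e)\,d\log y_e$, identity (1) gives
$$L\int_{M_0}^Mw(m)\frac{dm}m\le V(M)\le\sum_e\int_0^{y_e(M)}c_e\le B+\int_{M_0}^Mw\,dU .$$
Let $Z(M)=L\log M-U(M)$ and $A(M)=\int_{M_0}^Mw\,dZ$, so that $A\le B$. Integration by parts gives
$$Z(M)-Z(M_0)=\frac{A(M)}{w(M)}+\int_{M_0}^MA\,d\Big(-\frac1w\Big)\le\frac B{w(M_0)} .$$
But $Z(M)\ge(L-|E|)\log M\to\infty$, a contradiction. ∎

*Proof of Theorem 12.* If some cost is bounded, the game is well behaved. Otherwise, by Lemma 2, we may add $x/(1+x)$ to every cost and assume that each $g_i$ is strictly convex. For large $\mu$ put
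$$\psi_i(\mu)=\max_{x\ge0}\big(x-g_i(x)/\mu\big),\qquad\Psi=\sum_i\psi_i .$$
The maximizer $y_i(\mu)$ is unique and continuous in $\mu$, and both $y_i$ and $\psi_i$ tend to infinity. The flow $\boldsymbol y(\mu)$ is optimal for the inflow $M=\sum_iy_i$.

Write $\ell_i=c_i(y_i)$ and $\bar\ell=\mathsf{Opt}(\Gamma_M)/M$. We have $\psi_i=y_i(1-\ell_i/\mu)>0$, and the envelope theorem gives $\psi_i'=y_i\ell_i/\mu^2>0$. Thus
$$\frac{\psi_i'}{\psi_i}=\frac{\ell_i}{\mu(\mu-\ell_i)},\qquad\frac{\Psi'}{\Psi}=\frac{\bar\ell}{\mu(\mu-\bar\ell)} .$$

Suppose that $\mathsf{PoA}(\Gamma_M)>L>n-1$ for all large $M$. By (4), some $\ell_i$ exceeds $L\bar\ell$. Hence the open sets
$$O_i=\{\mu:\ \psi_i'/\psi_i>L\,\Psi'/\Psi\}$$
cover a half-line. On $O_i$ define
$$P_i=\min_{k\ne i}\Big(\sum_{j\ne k}\log\psi_j-L\log\Psi\Big).$$
Every expression in the minimum has positive derivative on $O_i$, so $P_i$ is locally increasing.

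Let $\mu\in O_i\cap O_j$ with $i\ne j$. From $\psi_i'+\psi_j'\le\Psi'$ we get $\psi_i+\psi_j<\Psi/L$. The other $n-2$ terms of $\Psi$ then add up to more than $(1-1/L)\Psi>(n-2)\Psi/L$. So $n\ge3$, and one of these terms exceeds $\Psi/L$. The largest $\psi_k$ therefore has $k\notin\{i,j\}$, and $P_i(\mu)=P_j(\mu)$.

The $P_i$ thus define a single increasing function on a half-line. This function is at most $(n-1-L)\log\Psi\to-\infty$, a contradiction. ∎

The examples for Theorem 13 are specified through their equilibria. Take continuous, strictly increasing, unbounded functions $x_i$ on $[u_0,\infty)$ with $x_i(u_0)=0$, and define the costs by $c_i(x_i(u))=e^u$. The equilibrium cost at the inflow $M(u)=\sum_ix_i(u)$ is then $M(u)e^u$.

For a probability vector $\sigma\in\mathbb R^N$ put
$$F(\sigma,\gamma)=\begin{cases}N\prod_i\sigma_i^{\sigma_i}&\text{if }\gamma=0,\\[2pt] N\big(\sum_i\sigma_i^{1/(1-\gamma)}\big)^{(1-\gamma)/\gamma}&\text{if }0<\gamma<1,\\[2pt] N(\max_i\sigma_i)^{1/\gamma}&\text{if }1\le\gamma\le\infty.\end{cases}$$
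For finite $\gamma$, $F/N$ is the maximum, over probability vectors $p$, of the power mean of $p$ of order $\gamma$ with weights $\sigma$. The three cases follow from Jensen's inequality, Hölder's inequality and convexity, respectively. The function $F$ is continuous in each variable and nondecreasing in $\gamma$, so it is jointly continuous.

**Lemma 16.** *Let $N\in\{n-1,n\}$, $u_k\to\infty$, $M_k=M(u_k)$, $\rho_k>0$ and $0\le\gamma<\infty$. Suppose that for all $i\le N$ and $v\in\mathbb R$,*
$$\frac{x_i(u_k+v)}{M_k}\to\frac1N,\qquad\frac{x_i(u_k+v)-x_i(u_k)}{\rho_k}\to\sigma_i\int_0^ve^{\gamma w}dw .$$
*If $N=n$, put $h=0$. If $N=n-1$, suppose that $\gamma=0$ and that, for some $h\ge0$ and every $\theta>0$,*
$$\big(g_n^{-1}(\theta M_ke^{u_k})-x_n(u_k)\big)/\rho_k\to h .$$
*Then $\mathsf{PoA}(\Gamma_{M_k})\to e^hF(\sigma,\gamma)$.*

*Proof.* Call $\boldsymbol v\in\mathbb R^N$ admissible if $h+\sum_i\sigma_i\int_0^{v_i}e^{\gamma w}dw\ge0$. This says that the power mean of the numbers $e^{v_i}$ is at least $e^{-h}$. By homogeneity, the infimum of $\frac1N\sum_ie^{v_i}$ over admissible vectors is $J=e^{-h}/F(\sigma,\gamma)$. We show that $Q_k=\mathsf{Opt}(\Gamma_{M_k})/(M_ke^{u_k})$ tends to $J$.

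Let $\boldsymbol v$ be admissible and $\varepsilon>0$. Give edge $i\le N$ the load $x_i(u_k+v_i+\varepsilon)$. Give the extra edge, if there is one, the load $g_n^{-1}(\varepsilon M_ke^{u_k})$. For large $k$ the total exceeds $M_k$. So $\limsup Q_k\le\frac{e^\varepsilon}N\sum_ie^{v_i}+\varepsilon$, and hence $\limsup Q_k\le J$.

Conversely, let $\boldsymbol y^k$ be optimum flows. For $i\le N$ the numbers $c_i(y_i^k)e^{-u_k}$ are bounded, because a value above one forces $y_i^k\ge x_i(u_k)\sim M_k/N$. Pass to a subsequence on which they converge to limits $\ell_i$ and $Q_k$ converges to its $\liminf$.

If $\ell_i>0$, then $y_i^k/M_k\to1/N$. Hence $\liminf Q_k\ge\frac1N\sum_i\ell_i$. For large $k$ we have $y_i^k\le x_i(u_k+\log(\ell_i+\varepsilon))$, and the extra edge carries at most $g_n^{-1}(M_ke^{u_k})$. Summing these bounds shows that the vector $(\log(\ell_i+\varepsilon))_i$ is admissible. Therefore $\liminf Q_k\ge J-\varepsilon$. ∎

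*Proof of Theorem 13.* Necessity follows from Theorems 11 and 12. Identical linear costs give $L=1$, so let $L>1$.

Let $\sigma^t=(1-t)(1/N,\dots,1/N)+t(1,0,\dots,0)$. For finite $\gamma$, the function $t\mapsto F(\sigma^t,\gamma)$ is strictly increasing on $[0,1]$ and ends at $N$. It starts at $1$ if $\gamma\le1$, and at $N^{1-1/\gamma}$ if $\gamma\ge1$.

**General costs, $L\le n$.** Take $N=n$. We first find a continuous path $\omega=(\sigma,\gamma)$, defined on $[0,1]$, along which $F=L$, with $\sigma(0)$ uniform and $\gamma(1)=0$.

- If $L<n$, define $\gamma_L>1$ by $n^{1-1/\gamma_L}=L$. Let $\gamma$ decrease from $\gamma_L$ to $0$, and take the unique $t$ with $F(\sigma^t,\gamma)=L$. This $t$ depends continuously on $\gamma$.
- If $L=n$, first let $t$ increase from $0$ to $1$ with $\gamma=\infty$. Then let $\gamma$ decrease to $0$ with $t=1$.

A *phase of type $m$* is an interval of values of $u$ of length $2m+m^3$. On it, $(\sigma(u),\gamma(u))$ runs through $\omega$ at speed $1/m$, stays at $\omega(1)$ for a time $m^3$, and returns at speed $1/m$. Let $\delta_m\le2/m$ be the average of $\min\{\gamma,m\}$ over the phase. On the phase set
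$$(\log\rho)'=\min\{\gamma,m\}-\delta_m,\qquad x_i'=(\sigma_i+1/m)\,\rho,$$
with $\rho=1$ at the start, and hence also at the end.

A *round of type $m$* consists of $n$ such phases, one for each cyclic shift of the coordinates of $\sigma$. It adds the same amount $w_m$ to every $x_i$. Use the types $m=1,2,\dots$ in order. Perform the round of type $m$ at least once, and repeat it until $M\ge(m+1)(w_{m+1}+1)$.

Then $M(u)\to\infty$, each round multiplies $M$ by $1+o(1)$, and the loads are equal at the end of each round. Since the lengths of the rounds tend to infinity, $x_i(u+v)/M(u)\to1/n$ for every $v$.

Every sequence $u_k\to\infty$ has a subsequence on which $(\sigma(u_k),\gamma(u_k))$ tends to some $(\bar\sigma,\bar\gamma)$ with $F(\bar\sigma,\bar\gamma)=L$. The speed tends to zero, so the same limit holds at $u_k+v$, locally uniformly in $v$. If $\bar\gamma<\infty$, Lemma 16 with $\rho_k=\rho(u_k)$ gives $\mathsf{PoA}(\Gamma_{M_k})\to L$.

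If $\bar\gamma=\infty$, then $L=n$, and $\rho(u_k+v)/\rho(u_k)$ tends to $0$ for $v<0$ and to $\infty$ for $v>0$. Choose $j$ with $\bar\sigma_j>0$. For large $k$, the loads $x_j(u_k+\varepsilon)$ and $x_i(u_k-1/\varepsilon)$, $i\ne j$, add up to more than $M_k$. Letting $\varepsilon\to0$ gives $\liminf\mathsf{PoA}(\Gamma_{M_k})\ge n$. On the other hand, in every feasible flow some edge carries at least its equilibrium load. So $\limsup\mathsf{PoA}(\Gamma_{M_k})\le n$.

Thus $\mathsf{PoA}(\Gamma_M)\to L$.

**Convex costs, $L\le n-1$.** Take $N=n-1\ge2$ and choose $t$ with $F(\sigma^t,0)=L$. Divide the positive $u$-axis into consecutive intervals of lengths $1,2,3,\dots$.

On the $m$-th interval, let $\sigma(u)$ equal the $m$-th cyclic shift of $\sigma^t$ for a time $m-\sqrt m$. In the remaining time $\sqrt m$, let it move along the segment to the next shift. The weight of the next shift is $\sin^2(\pi r/2)$, where $r$ increases linearly from $0$ to $1$. Put
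$$h(u)=\log L-\log F(\sigma(u),0).$$

Convexity of $s\log s$ gives $0\le h\le\log L$, and $h$ vanishes outside the moves. The $m$-th interval lies at $u\sim m^2/2$, so $\int_0^uh=O(u^{3/4})$. Both $\sigma$ and $h$ are $C^1$, with derivatives $O(u^{-1/4})$. For $t=1$ this uses the fact that $r^2\log r$ is $C^1$ at $0$.

For $u\ge u_0$ define
$$x_i'=\sigma_i+u^{-1/5}\quad(i\le N),\qquad x_n'=\frac{5\,(h+u^{-1/5})}{\log u}.$$
Then $|x_i''|/x_i'=O(u^{-1/20})$ for all $i\le n$. If $u_0$ is large, $x_i'(u)e^{-u}$ is therefore decreasing. So $c_i^{-1}(\ell)=x_i(\log\ell)$ is concave, and every $c_i$ is convex.

By the cyclic symmetry, $x_i(u)\sim u/N$ for $i\le N$. Also $x_n(u)=u^{4/5+o(1)}$, so $M(u)\sim u$. For fixed $\theta>0$, the solution $v$ of $x_n(u+v)e^v=\theta M(u)$ satisfies $v=(1/5+o(1))\log u$. On $[u,u+v]$ the function $h$ changes by $o(1)$. Hence
$$g_n^{-1}(\theta M(u)e^u)-x_n(u)=x_n(u+v)-x_n(u)=h(u)+o(1).$$
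Lemma 16 now applies, with $\rho_k=1$ and $\gamma=0$, along every sequence $u_k\to\infty$ on which $\sigma(u_k)$ converges. Since $e^{h(u)}F(\sigma(u),0)=L$ for all $u$, we conclude that $\mathsf{PoA}(\Gamma_M)\to L$. ∎
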